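\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\e{\varepsilon}
\def\p{\partial}
\def\E{\mathcal{E}}
\def\V{\langle V\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{Def}{Definition}

\title{Landau's law for weak solutions of the compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Landau predicted in 1945 that the front of a localized disturbance in a gas runs ahead of the sound cone, by a distance of order $\sqrt{\log t}$ in three dimensions and $t^{1/4}$ in two. We prove this law as a lower bound, with the constant given by the equal area rule, for weak solutions of the compressible Euler equations with bounded energy. The data need only satisfy a sign condition, which holds for instance if they have positive excess mass. No symmetry, smallness, regularity or entropy condition is assumed. The proof tests the equations against the derivatives of a superposition of plane waves that is slowly shifted in time. We also construct weak solutions satisfying the energy inequality which show that the constant is optimal, and that the reverse bound fails in this class.
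\end{abstract}

\section{Introduction}

This paper is about the large time behavior of solutions to the compressible Euler equations
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\p_t\rho+\dv m=0,\\
&\p_tm+\dv\Big(\frac{m\otimes m}{\rho}\Big)+\nabla p(\rho)=0
\end{aligned}
\right.
\qquad\text{in }(0,\infty)\times\R^n,
\end{equation}
where $n\in\{2,3\}$, $\rho$ is the density, $m$ is the momentum, and $p(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$. The initial data agree with the rest state $(1,0)$ outside a ball, so that the ambient speed of sound is $1$. Throughout the paper we write $r=|x|$, $\hat x=x/r$ and
\[
\nu:=\frac{n-1}{2},\qquad \kappa:=\frac{\gamma+1}{2},\qquad
\tau=\tau(t):=\begin{cases}\log t&\text{if }n=3,\\ 2\sqrt t&\text{if }n=2.\end{cases}
\]
Note that $\tau'=t^{-\nu}$.

The expected behavior goes back to Landau \cite{Lan} and was developed by Whitham \cite{Whi56,Whi74}. Far from the source, $\rho-1$ should be close to $r^{-\nu}w(\tau,r-t,\hat x)$, where $w(\tau,q,\hat x)$ solves the Burgers equation $w_\tau+\kappa ww_q=0$. The profile then turns into an $N$-wave. If $A$ is the area of its compressive lobe, the leading shock lies ahead of the sound cone at the distance
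\begin{equation}\label{landau}
h(t)\sim\sqrt{(\gamma+1)A\,\tau(t)}.
\end{equation}
The amplitude decays like $t^{-\nu}\tau^{-1/2}$, and the acoustic energy like $\tau^{-1/2}$. These formal predictions are known as Landau's law.

In one space dimension, convergence to $N$-waves is a theorem; see Lax \cite{Lax}, Liu \cite{Liu} and the book \cite{Daf}. In several dimensions the rigorous theory is mainly about the breakdown of smooth solutions. Sideris \cite{Sid85} proved it for $n=3$ under sign conditions on the data, and Rammaha \cite{Ram} for $n=2$. Proofs by test functions were given by Jin and Zhou \cite{JZ} and, in the presence of damping, by Lai and Schiavone \cite{LS2}. For the description of the first shock we refer to \cite{Chr,CM,KWYY}.

Two works come closest to our subject. Ginsberg and Rodnianski \cite{GR} proved Landau's law in three dimensions for the irrotational model, whose jump conditions differ from those of \eqref{euler}. Their data already contain two shocks and are close to an $N$-wave in weighted Sobolev norms. Very recently, Sideris \cite{Sid26} considered bounded weak solutions of \eqref{euler} for $n=3$. He bounded the time during which such a solution can propagate no faster than sound, and described how entropy solutions must violate this restriction afterwards. We know of no result giving the rate \eqref{landau} for weak solutions of \eqref{euler}, in any sense. The obstacle is that these solutions have no known regularity and are in general not unique \cite{DS,Chi}.

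We determine here what remains of \eqref{landau} for weak solutions with bounded energy. The answer is that it holds as the inequality ``$\ge$'', in every open set of directions, and that this inequality cannot be improved. We also obtain Landau's rates as lower bounds for the energy and the amplitude, and two-sided bounds for the wave profile.

We use a test function method, as does the paper of Lai and Schiavone \cite{LS1} on the equation $u_{tt}-t^{2\ell}\Delta u=|u_t|^p$, which builds on \cite{YZ,ISW}. They take a solution of the adjoint linear problem, made from $\int_{\S^{n-1}}e^{x\cdot\omega}d\omega$, multiply it by a slowly varying function of time, and use the time derivative of the product as a test function. The terms created by the slow factor involve only the quantity that appears in the nonlinearity, and the nonlinearity absorbs them. We test \eqref{euler} against $(-\p_t\Psi,\nabla\Psi)$, where $\Psi$ is a superposition of plane waves, evaluated at a slowly shifted time $t+X(t)$. For exponential plane waves such a shift is exactly a multiplication by a function of time.

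Two further ingredients are needed to reach \eqref{landau}. First, we choose the plane waves so that the Hessian of $\Psi$ concentrates on a thin shell. Unlike the test functions behind \cite{Sid85,JZ}, this $\Psi$ is not convex, but the negative part of its Hessian is of lower order and is controlled by the energy. Second, we add a corrector which balances density against momentum and produces the exact coefficient $\kappa$. The outcome is one half of the Hopf--Lax formula, valid for all weak solutions. The use of convex duality to get such one-sided information is related to the work of Brenier \cite{Bre} on the Burgers equation. The optimality proof relies on the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS}, in the form given in \cite{DFM}.

\section{Main Result}

Set
\[
a:=\rho-1,\qquad \Pi(\rho):=p(\rho)-p(1)-(\rho-1)\ge0,\qquad e:=\frac{|m|^2}{2\rho}+\frac{\Pi(\rho)}{\gamma-1}.
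\]
The function $e$ is the energy density relative to the rest state. We work with the following notion of solution.

\begin{Def}\label{def}
A pair $(\rho,m)$, with $\rho\ge0$ and $(a,m)$ weakly continuous from $[0,\infty)$ to $L^1(\R^n)$, is a generalized solution if there is a weakly measurable family $G(t)$ of finite measures, with values in the symmetric matrices, such that:
\begin{enumerate}[label=(\roman*)]
\item $\p_ta+\dv m=0$ and $\p_tm+\nabla a+\dv G=0$ in the sense of distributions;
\item for a.e.\ $t$ we have $m=0$ on $\{\rho=0\}$ and $G\ge \dfrac{m\otimes m}{\rho}+\Pi(\rho)I$;
\item $\E(t):=\int_{\R^n}\tr G(t)\le E$ for a.e.\ $t$ and some constant $E$;
\item on each bounded time interval, $a$, $m$ and $G$ vanish outside some ball.
\end{enumerate}
\end{Def}

\begin{rem}
For a weak solution of \eqref{euler}, equality holds in (ii) and $\E$ is comparable to $\int e\,dx$. The definition also covers solutions with a nonnegative Reynolds stress, such as the dissipative solutions of \cite{BFH}. It covers weak solutions of the non-isentropic polytropic system too, provided the specific entropy is nowhere below its ambient value, that is, $p\ge\rho^\gamma/\gamma$. In that case $G=m\otimes m/\rho+(p-1/\gamma-a)I$, and (iii) follows from the conservation of mass and energy. Condition (iv) only excludes disturbances that reach infinity in finite time.
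\end{rem}

Let $\Omega\subset\S^{n-1}$ be open and nonempty. The lead of the front over the sound cone in the directions $\Omega$ is
\[
h(t,\Omega):=\sup\{x\cdot\omega-t\ :\ x\in\supp(a,m)(t),\ \omega\in\Omega\}.
\]
For $\Omega=\S^{n-1}$ this is the radius of the disturbance minus $t$.

To define the area $A$, we use the Radon transform
\[
\mathcal R(t,q,\omega):=\int_{x\cdot\omega=t+q}(a+m\cdot\omega)\,dS,\qquad
W(t,q,\omega):=\int_q^\infty\mathcal R(t,q',\omega)\,dq',
\]
and the potential
\[
V(t,q,\omega):=\frac1{4\pi}\begin{cases}\mathcal R(t,q,\omega)&\text{if }n=3,\\[2pt]
\int_\R\mathcal R(t,q+y^2/2,\omega)\,dy&\text{if }n=2.\end{cases}
\]
In linear acoustics $V$ does not depend on $t$, and $-\p_qV$ is the radiation field of $a$ (see \cite[Section 6.2]{Hor}). Thus $V$ is the area under the wave profile ahead of the point $q$.

A \emph{window} in $\Omega$ is a pair of nonnegative functions $b\in C_0^\infty(\R)$ and $Y\in C_0^\infty(\Omega)$, each with integral $1$. Given a window, put
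\[
\V(t,X):=\iint V(t,q,\omega)\,b(q-X)Y(\omega)\,dq\,d\omega,\qquad \V_\infty:=\lim_{t\to\infty}\V(t,0).
\]
We prove in Lemma~\ref{lem:mono} that this limit exists in $(-\infty,+\infty]$. The \emph{area} $A(\Omega)$ is the supremum of $\V_\infty$ over all windows in $\Omega$. For the $N$-wave it is the area of the compressive lobe.

\begin{thm}\label{thm:main}
Let $n\in\{2,3\}$ and let $(\rho,m)$ be a generalized solution.
\begin{enumerate}[label=(\roman*)]
\item If $A(\Omega)>0$, then
\begin{equation}\label{main}
\liminf_{t\to\infty}\frac{h(t,\Omega)}{\sqrt{\tau(t)}}\ge\sqrt{(\gamma+1)A(\Omega)}
\end{equation}
and
\begin{equation}\label{energy}
\liminf_{t\to\infty}\frac1{\sqrt{\tau(t)}}\int_1^t\E(s)\,d\tau(s)>0.
\end{equation}
\item Assume that
\begin{equation}\label{sign}
W(t_0,q_0,\omega_0)>0\quad\text{for some }t_0\ge0,\ q_0\in\R,\ \omega_0\in\Omega.
\end{equation}
Then $A(\Omega)>0$ or $\liminf_{t\to\infty}h(t,\Omega)/t>0$. In either case there is $c>0$ such that, for all large $t$,
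\[
h(t,\Omega)\ge\begin{cases}c\sqrt{\log t}&\text{if }n=3,\\ c\,t^{1/4}&\text{if }n=2.\end{cases}
\]
\item Let $a_0,m_0\in C_0^\infty$ have potential $V_0$, and suppose $A_0:=\sup_{\R\times\Omega}V_0>0$. For all $K,\delta>0$ there is $\e_0>0$ with the following property. If $0<\e\le\e_0$, every generalized solution with data $(1+\e a_0,\e m_0)$ and $E\le K\e^2$ satisfies $A(\Omega)\ge(1-\delta)\e A_0$.
\end{enumerate}
\end{thm}

\begin{rem}
For $q$ very negative, $W(0,q,\omega)=\int a(0)\,dx+\omega\cdot\int m(0)\,dx$. Hence \eqref{sign} holds for every $\Omega$ if the data have zero total momentum and positive excess mass. For $\Omega=\S^{n-1}$ it holds as soon as the excess mass is positive, and also under the sign conditions of \cite{Sid85}. Some hypothesis is necessary, since for $n=2$ there are compactly supported steady vortices. Part (iii) says that for small data the constant in \eqref{main} is, to leading order, at least the one that Whitham's rule computes from the data.
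\end{rem}

The potential of the $N$-wave at $q=\zeta\sqrt\tau$ is the parabola $A-\zeta^2/(\gamma+1)$. The next theorem places the potential of any solution between two such parabolas. When the two coincide, the front part of the profile is forced to be Landau's triangle.

\begin{thm}\label{thm:profile}
For every generalized solution and every window in $\Omega$,
\begin{equation}\label{lower}
\liminf_{t\to\infty}\V(t,\zeta\sqrt\tau)\ge\V_\infty-\frac{\zeta^2}{\gamma+1},
\end{equation}
locally uniformly in $\zeta\in\R$. If $\limsup_{t\to\infty}h(t,\Omega)/\sqrt\tau\le\zeta_*<\infty$, then
\begin{equation}\label{upper}
\limsup_{t\to\infty}\V(t,\zeta\sqrt\tau)\le\frac{\zeta_*^2-\zeta^2}{\gamma+1}\qquad\text{for }0<\zeta<\zeta_*.
\end{equation}
\end{thm}

A weak solution of \eqref{euler} is an \emph{entropy solution} if $\p_te+\dv\big((e+p(\rho)-p(1))\,m/\rho\big)\le0$. Such solutions cannot decay faster than Landau predicted.

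\begin{cor}\label{cor}
Let $(\rho,m)$ be an entropy solution of \eqref{euler} which satisfies Definition~\ref{def} and \eqref{sign}. Then
\[
\limsup_{t\to\infty}\,t^\nu\sqrt{\tau(t)}\,\|(a,m)(t)\|_{L^\infty}>0.
\]
\end{cor}

Our last result shows that \eqref{main} is the only restriction linking the area and the front, up to the case of equality.

\begin{thm}\label{thm:sharp}
Let $n\in\{2,3\}$, $A>0$ and $\zeta_*>\sqrt{(\gamma+1)A}$. There is a global bounded weak solution of \eqref{euler}, satisfying Definition~\ref{def} and the energy inequality $\int e(t)\,dx\le\int e(0)\,dx$ for all $t$, such that for every $\Omega$
\[
A(\Omega)=A,\qquad \lim_{t\to\infty}\frac{h(t,\Omega)}{\sqrt{\tau(t)}}=\zeta_*.
\]
Moreover $\|(a,m)(t)\|_{L^\infty}\le Ct^{-\nu}\tau^{-1/2}$ and $\int e(t)\,dx\le C\tau^{-1/2}$ for large $t$.
\end{thm}

\begin{rem}
Thus the constant in \eqref{main} and the rate in \eqref{energy} are optimal, and \eqref{landau} is false as an equality for weak solutions with the energy inequality. We do not claim that the solutions of Theorem~\ref{thm:sharp} are entropy solutions. Whether equality holds in \eqref{main} for entropy solutions, or for vanishing viscosity limits, is not decided here.
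\end{rem}

\section{Existence result}\label{sec:ex}

We begin with Theorem~\ref{thm:sharp}. The following lemma, proved in Appendix~\ref{appB}, reduces it to a scalar differential inequality. We write $\Box=\p_t^2-\Delta$.

\begin{lem}\label{lem:ci}
Let $P=\{t>t_1,\ r<R(t)\}$ with $R$ continuous. Let $\psi$ be smooth for $t\ge t_1$ and vanish for $r\ge R(t)$. Put
\[
\rho:=1+\Delta\psi,\qquad \bar m:=-\nabla\psi_t,\qquad g:=\Box\psi,
\]
and assume that $\rho\ge1/2$ and
\begin{equation}\label{sub}
g>\frac{|\bar m|^2}{\rho}+\Pi(\rho)\qquad\text{in }P.
\end{equation}
Then there is a locally bounded, divergence free field $w$, weakly continuous in $t$ and vanishing outside $P$, such that $(\rho,\bar m+w)$ solves \eqref{euler} for $t>t_1$ and $|\bar m+w|^2=n\rho\,(g-\Pi(\rho))$ a.e.
\end{lem}

We construct $\psi$ by gluing a self-similar profile near the sound cone to an explicit function in the interior. Put
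\[
q=r-t,\qquad d=t-r,\qquad \zeta=q/\sqrt\tau,\qquad T=\tau/\tau'=t^\nu\tau .
\]
For large $t$ we have $T\ge t$.

\medskip\noindent\emph{The profile.} Let $\zeta_1>\zeta_*$ be a large number, fixed below in terms of $A$, $\zeta_*$ and $\gamma$. Since $A<\zeta_*^2/(2\kappa)$, we can find $\delta>0$ and a smooth function $j:\R\to[0,(1-\delta)/\kappa]$ such that
\begin{itemize}
\item $j>0$ on $(-\infty,\zeta_*)$, $j=0$ on $[\zeta_*,\infty)$, and $\zeta j(\zeta)$ is nonincreasing near $\zeta_*$;
\item $j(\zeta)=2\zeta^{-4}$ for $\zeta\le-\zeta_1$;
\item $\int_0^\infty\zeta j\,d\zeta=\int_{-\infty}^0|\zeta|j\,d\zeta=A$.
\end{itemize}
Let $\Phi$ solve $\Phi''=\zeta j$ with $\Phi=0$ on $[\zeta_*,\infty)$. Then $\Phi'(0)=-A$, and $\Phi=B+1/\zeta$ for $\zeta\le-\zeta_1$ with some constant $B$. Near $\zeta_*$ we have $|\Phi|+|\Phi'|+|\Phi''|\le Cj$. Take also $\Phi_1\in C_0^\infty((-\zeta_*/2,\zeta_*/2))$ with $\Phi_1(\zeta)=\zeta$ for $|\zeta|\le\zeta_*/4$, and define
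\[
F^{\rm out}(t,q):=\tau^{1/2}\Phi(\zeta)+\tau^{-1/2}\Phi_1(\zeta).
\]
For $\zeta\le-\zeta_1$ this equals $B\sqrt\tau-\tau/d$.

\medskip\noindent\emph{The interior.} For $d\ge2$ let $\sigma=t^2-r^2$ and $\psi^{\rm in}=\psi_0+\psi_1$, where
\begin{align*}
n=3:&\quad \psi_0=B\,\frac{\sqrt{\log(t+r)}-\sqrt{\log(t-r)}}{r},&&\psi_1=-\frac{2\log\sigma}{\sigma},\\
n=2:&\quad \psi_0=\frac{\sqrt2\,B}{H(0)}\int_{\S^1}(t+x\cdot\omega)^{-1/4}d\omega,&&\psi_1=-\frac{4t}{\sigma}.
\end{align*}
Here $H(y):=\int_0^{2\pi}(1+(1-y)\cos\theta)^{-1/4}d\theta$, so that the last integral over $\S^1$ equals $t^{-1/4}H(d/t)$. Note that $H(0)<\infty$ and $|H^{(k)}(y)|\le C_ky^{1/4-k}$ for $k\ge1$.

Finally, choose a smooth $\vartheta$ with $\vartheta=1$ on $(-\infty,-2\zeta_1]$ and $\vartheta=0$ on $[-\zeta_1,\infty)$, and set
\[
\psi:=(1-\vartheta(\zeta))\,r^{-\nu}F^{\rm out}+\vartheta(\zeta)\,\psi^{\rm in},\qquad R(t):=t+\zeta_*\sqrt\tau .
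\]

\begin{lem}\label{lem:psi}
If $\zeta_1$ and then $t_1$ are chosen large enough, $\psi$ satisfies the hypotheses of Lemma~\ref{lem:ci}. Moreover $g\le Ct^{-2\nu}\tau^{-1}$ and $\int g\,dx\le C\tau^{-1/2}$ for $t\ge t_1$.
\end{lem}

\begin{proof}
All $o(\cdot)$ symbols refer to $t\to\infty$ and are uniform in the region considered.

\emph{Step 1: the region $\zeta\le-2\zeta_1$.} Here $\psi=\psi^{\rm in}$. For $n=3$ we have $\psi_0=\frac B{2\pi}\int_{\S^2}f'(t+x\cdot\omega)d\omega$ with $f=\sqrt{\log}$. So in both dimensions $\psi_0$ is a superposition of plane waves, and $\Box\psi_0=0$. Differentiating under the integral sign gives $|\p^2\psi_0|\le C|B|\,t^{-\nu}d^{-7/4}$, where $\p^2$ denotes any second order space-time derivative.

From $\Box f(\sigma)=4\sigma f''+2(n+1)f'$, and $2t/\sigma=\p_t\log\sigma$, we find $g=8\sigma^{-2}$ for $n=3$ and $g=8t\sigma^{-2}$ for $n=2$. Hence
\begin{equation}\label{gin}
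2\le t^{2\nu}d^2g\le8 .
\end{equation}
Also $|\p^2\psi_1|\le C\tau\,t^{-\nu}d^{-3}$. Therefore
\[
|a|+|\bar m|\le C\big(\zeta_1^{-2}+|B|\,d^{-3/4}\big)\sqrt g,
\]
with an absolute constant $C$. Since $g\to0$ and $d\to\infty$ in this region, \eqref{sub} holds there if $\zeta_1$ is large in terms of $\gamma$ and $t$ is large. We now fix $\zeta_1$.

\emph{Step 2: matching.} In the strip $-2\zeta_1\le\zeta\le-\zeta_1$, where $d\simeq\sqrt\tau$, regard $N:=r^\nu\psi^{\rm in}-F^{\rm out}$ as a function of $(t,q)$. For $n=3$, with $\xi=2t-d$,
\[
N=B\big(\sqrt{\log\xi}-\sqrt{\log t}\big)-B\sqrt{\log d}-\frac{\log(\xi/t)+\log d}{d}+\frac{\log(\xi d)}{\xi}.
\]
For $n=2$, with $y=d/t$,
\[
N=B\sqrt\tau\Big(\sqrt{1-y}\,\frac{H(y)}{H(0)}-1\Big)+\frac\tau d\Big(1-\frac{2\sqrt{1-y}}{2-y}\Big).
\]
In the first formula, the $t$-derivative of the first term is $O(t^{-1}\tau^{-3/2})$. In the second, both brackets are $O(y^{1/4})$, and remain so under $y\p_y$. In both cases differentiation gives
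\begin{equation}\label{N}
\p_t^l\p_q^kN=o\big(\tau^{(1-k)/2}T^{-l}\big)\quad(l\le1,\ k+l\le2),\qquad N_{tt}=O(\sqrt\tau\,t^{-2}).
\end{equation}
The same bounds hold for $\vartheta(\zeta)N$.

\emph{Step 3: the region $-2\zeta_1\le\zeta<\zeta_*$.} Here $r=(1+o(1))t$ and $\psi=r^{-\nu}F(t,q)$ with $F=F^{\rm out}+\vartheta N$. We compute
\begin{align*}
r^\nu g&=-2F_{tq}+F_{tt}+\nu(\nu-1)r^{-2}F,\\
r^\nu a&=F_{qq}-\nu(\nu-1)r^{-2}F,\\
r^\nu\bar m\cdot\hat x&=F_{qq}-F_{tq}+\nu r^{-1}(F_t-F_q),
\end{align*}
and $\bar m$ is radial. Put
\[
D:=\frac{\zeta^2j(\zeta)}{\tau}+\frac2{\tau^2}\mathbf 1_{\{|\zeta|\le\zeta_*/4\}}.
\]
The term $\tau^{1/2}\Phi$ contributes exactly $t^{-\nu}\zeta^2j/\tau$ to $-2F_{tq}$, and $\zeta j/\sqrt\tau$ to $F_{qq}$. For $|\zeta|\le\zeta_*/4$ the term $\tau^{-1/2}\Phi_1$ equals $q/\tau$, so it contributes $2t^{-\nu}\tau^{-2}$ and $0$ respectively. On the rest of the support of $\Phi_1$, and on the support of $\vartheta$, we have $D\simeq\tau^{-1}$. There the contributions of $\Phi_1$ and of $\vartheta N$ are $o(t^{-\nu}D)$ and $o(\sqrt D)$, by \eqref{N}.

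The remaining terms are $O(\sqrt\tau\,t^{-2})$ in the formula for $g$, and $O(t^{-1})$ in the other two. Away from $\zeta_*$ we have $D\ge c\tau^{-2}$, while
\[
\sqrt\tau\,t^{-2}=o(t^{-\nu}\tau^{-2}),\qquad t^{-1}=o(\tau^{-1}).
\]
Near $\zeta_*$ these terms carry an extra factor $j$, and $D\simeq j/\tau$. Altogether,
\begin{equation}\label{zone}
r^{2\nu}g=(1+o(1))D,\qquad r^\nu a,\ r^\nu\bar m\cdot\hat x=\frac{\zeta j}{\sqrt\tau}+o(\sqrt D).
\end{equation}
Since $\Pi(\rho)=\frac{\gamma-1}2a^2+O(|a|^3)$ and $\kappa j\le1-\delta$, it follows that
\[
r^{2\nu}\Big(\frac{|\bar m|^2}{\rho}+\Pi(\rho)\Big)\le\frac{\kappa\zeta^2j^2}{\tau}+o(D)\le(1-\delta+o(1))D .
\]
As $D>0$, this proves \eqref{sub} for large $t$. The bounds on $g$ follow from \eqref{gin} and \eqref{zone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $(\rho,m)=(\rho,\bar m+w)$ be given by Lemmas~\ref{lem:ci} and~\ref{lem:psi}. Since $|a|+|m|\le C\sqrt g$, the amplitude bound holds. The solution vanishes for $\zeta\ge\zeta_*$. By \eqref{zone}, for each fixed $\zeta\in(0,\zeta_*)$ we have $a\ne0$ when $t$ is large. Hence $h(t,\Omega)/\sqrt\tau\to\zeta_*$.

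To compute the area, fix a window. We use formula \eqref{VPsi} and Lemma~\ref{lem:hess} below, which do not depend on this section. The field $w$ does not contribute to \eqref{VPsi}, because it is divergence free. Integrating by parts, we get
\begin{align*}
2\V(t,0)&=\int(\psi_t\Psi_{tt}+\nabla\psi\cdot\nabla\Psi_t)\,dx\\
&=\int r^{-\nu}Y(\hat x)b(q)(\psi_t-\psi_r)\,dx+O(\sqrt\tau/t).
\end{align*}
For bounded $q$, the function $r^\nu(\psi_t-\psi_r)=F_t-2F_q+\nu F/r$ tends uniformly to $-2\Phi'(0)=2A$. So $\V_\infty=A$ for every window.

It remains to choose the initial time. For a.e.\ $t$,
\[
\int e(t)\,dx=\E_1(t):=\int\Big(\frac n2(g-\Pi)+\frac{\Pi}{\gamma-1}\Big)dx\le C\tau^{-1/2}.
\]
By weak lower semicontinuity, $\int e(t)\,dx\le\E_1(t)$ for all $t$. The function $\E_1$ is smooth and positive, and tends to $0$. Consider the set of times $t_2$ such that $\E_1\le\E_1(t_2)$ on $[t_2,\infty)$. Its image under $\E_1$ contains the interval $(0,\E_1(t_1))$, so the set has positive measure. We pick $t_2$ in it with $\int e(t_2)\,dx=\E_1(t_2)$, and take $t_2$ as the origin of time. This translation changes neither the area nor the asymptotics.
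\end{proof}

\section{Landau's law via a test function method}\label{sec:test}

Fix a generalized solution and a window $(b,Y)$ in $\Omega$, with $\supp b\subset(-L,L)$ and $L\ge1$. Define
\[
\chi(q):=\int_{-\infty}^qb,\qquad
k(q):=\frac1{2\pi}\begin{cases}b(q)&\text{if }n=3,\\ \int_\R b(q-y^2/2)\,dy&\text{if }n=2.\end{cases}
\]
The function $k$ is smooth and nonnegative, vanishes for $q\le-L$, and has bounded derivative. In both dimensions,
\begin{equation}\label{abel}
\int_{\R^{n-1}}k(q-|y|^2/2)\,dy=\frac1{2\pi}\int_{\R^2}b(q-|y|^2/2)\,dy=\chi(q).
\end{equation}
Our test function is built from
\[
\Psi(t,x):=\int_{\S^{n-1}}Y(\omega)\,\Theta(x\cdot\omega-t)\,d\omega,\qquad \Theta(q):=\int_{-\infty}^qk,
\]
which solves $\Box\Psi=0$. By the definition of $V$ and Fubini's theorem,
\begin{equation}\label{VPsi}
\begin{split}
2\V(t,X)&=\iint Y(\omega)\,k(x\cdot\omega-t-X)\,(a+m\cdot\omega)\,dx\,d\omega\\
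&=\int\big[m(t,x)\cdot\nabla\Psi(t+X,x)-a(t,x)\Psi_t(t+X,x)\big]dx .
\end{split}
\end{equation}
In particular,
\begin{equation}\label{vanish}
\V(t,X)=0\qquad\text{if }X\ge h(t,\Omega)+L.
\end{equation}

The second derivatives of $\Psi$ concentrate on the shell $|r-t|<L$. The proof of the following lemma is in Appendix~\ref{appA}.

\begin{lem}\label{lem:hess}
Let $\phi(t,x):=r^{-\nu}Y(\hat x)\,b(r-t)$. For $t\ge2L$,
\[
|\Psi_{tt}-\phi|+|\nabla\Psi_t+\phi\,\hat x|+|\nabla^2\Psi-\phi\,\hat x\otimes\hat x|\le Cr^{-1-\nu}\chi(r-t),
\]
where $C$ depends only on the window.
\end{lem}

We also need two elementary inequalities. They are the reason why no pointwise bound on the solution is required.

\begin{lem}\label{lem:young}
\begin{enumerate}[label=(\roman*)]
\item For a.e.\ $t$ and every $f\ge0$,
\[
\int(|a|+|m|)f\,dx\le C\big(\|f\|_{L^2}+\|f\|_{L^\infty}\big),
\]
where $C$ depends on $\gamma$ and $E$.
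\item Let $\theta:=2/\kappa$. There are $\xi_0,C>0$ such that, for all $|\xi|\le\xi_0$, $\rho\ge0$ and $\mu\in\R$,
\[
\frac{\mu^2}{\rho}+\Pi(\rho)\ge\xi\big(\theta\mu+(2-\theta)(\rho-1)\big)-\frac{\xi^2}{\kappa}-C|\xi|^3 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma=|m|^2/\rho+\Pi(\rho)$, so that $\int\Gamma\,dx\le E$. We have $\Pi\ge c\min\{a^2,|a|\}$ and $|m|\le\sqrt{(1+|a|)\Gamma}$. Hence $|a|+|m|\le C(\sqrt\Gamma+\Gamma)$, and (i) follows from the Cauchy--Schwarz inequality.

For (ii), recall that $\Pi$ is strictly convex with $\Pi(1)=\Pi'(1)=0$ and $\Pi''(1)=\gamma-1$. Computing its Legendre transform near $0$, we get
\[
\Pi(\rho)\ge y(\rho-1)-\frac{y^2}{2(\gamma-1)}-C|y|^3
\]
for all $\rho\ge0$ and all small $y$. Take $y=(2-\theta)\xi+\theta^2\xi^2/4$ and add the inequality $\mu^2/\rho\ge\theta\xi\mu-\theta^2\xi^2\rho/4$. The claim follows, since
\[
\frac{\theta^2}4+\frac{(2-\theta)^2}{2(\gamma-1)}=\frac1{\kappa^2}+\frac{\kappa-1}{\kappa^2}=\frac1\kappa.\qedhere
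\]
\end{proof}

Let now $X(s)$ be a smooth function. We test the mass equation with $-\Psi_t(s+X(s),x)$ and the momentum equation with $\nabla\Psi(s+X(s),x)$. This is allowed by Definition~\ref{def}(iv). Since $\Box\Psi=0$, the linear terms cancel, except for those produced by the shift. We find that $\V(s,X(s))$ is locally Lipschitz and that, for a.e.\ $s$,
\begin{equation}\label{identity}
2\frac{d}{ds}\V(s,X(s))=\int\nabla^2\Psi:G+\dot X\int\big(m\cdot\nabla\Psi_t-a\Psi_{tt}\big)dx .
\end{equation}
Here and below $\Psi$ and $\phi$ are evaluated at time $s+X(s)$. We first take $X$ constant.

\begin{lem}\label{lem:mono}
There is $C_1$, depending only on the window, such that for $X\ge0$ and $t\ge t_1\ge2L$
\begin{equation}\label{mono}
\V(t,X)\ge\V(t_1,X)-C_1E\,t_1^{-\nu}.
\end{equation}
Moreover $\V(t,0)\ge\V(0,0)-C_1E$ for all $t\ge0$. In particular $\V_\infty$ exists in $(-\infty,+\infty]$.
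\end{lem}

\begin{proof}
Since $G\ge0$, its total variation is controlled by its trace. By \eqref{identity} and Lemma~\ref{lem:hess}, for $s\ge2L$,
\begin{equation}\label{fixedX}
2\p_s\V(s,X)=\int\phi\;\hat x\cdot G\hat x+O\big((s+X)^{-1-\nu}\E(s)\big).
\end{equation}
The integral is nonnegative, and \eqref{mono} follows. For $s\le2L$ we use instead that $\nabla^2\Psi$ is bounded. Finally, \eqref{mono} shows that the lower and upper limits of $\V(t,0)$ agree.
\end{proof}

The main step is to let the test function travel along a straight line in the variables $(\tau,X)$. Put $\Lambda(t)=1$ if $n=3$ and $\Lambda(t)=\log t$ if $n=2$.

\begin{lem}\label{lem:HL}
There are $t_*$ and $C$, depending on $\gamma$, $E$ and the window, such that the following holds. Let $t>t_1\ge t_*$, $0\le X_1\le\sqrt{t_1}$ and $|v|\le1$. Write $\tau=\tau(t)$ and $\tau_1=\tau(t_1)$. Then
\[
\V\big(t,X_1+v(\tau-\tau_1)\big)\ge\V(t_1,X_1)-\frac{v^2(\tau-\tau_1)}{2\kappa}-C\big(t_1^{-\nu}+|v|\Lambda(t)\big).
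\]
\end{lem}

\begin{proof}
For $t_1\le s\le t$ let $X(s)=X_1+v(\tau(s)-\tau_1)$. Then $\dot X=vs^{-\nu}$ and $|X|\le3\sqrt s$. We take $t_*$ so large that $|X|+L\le s/2$ and $|\dot X|\le\xi_0$. Put
\[
I_a:=\int\phi\,a\,dx,\qquad I_m:=\int\phi\;m\cdot\hat x\,dx .
\]
We have $\|\phi\|_{L^2}+\|\phi\|_{L^\infty}\le C$, so $|I_a|\le C$ by Lemma~\ref{lem:young}(i). The function $r^{-1-\nu}\mathbf 1_{\{r\ge s/2\}}$ has $L^2$ and $L^\infty$ norms $O(s^{-1/2})$. Therefore \eqref{identity}, Lemma~\ref{lem:hess} and Lemma~\ref{lem:young}(i) give
\begin{equation}\label{step1}
2\frac d{ds}\V(s,X(s))=\int\phi\;\hat x\cdot G\hat x-\dot X(I_a+I_m)+O\big(s^{-1-\nu}+|v|s^{-\nu-1/2}\big).
\end{equation}

Next we introduce the corrector, which shows that $I_a$ and $I_m$ agree on average. Let $\eta$ be smooth, with $\eta=1$ on $[0,2]$ and $\eta=0$ on $[3,\infty)$, and set
\[
K(s):=\int a\;r^{-\nu}Y(\hat x)\,\chi\big(r-s-X(s)\big)\,\eta(r/s)\,dx .
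\]
Lemma~\ref{lem:young}(i) gives $|K|\le C\sqrt s$ for a.e.\ $s$, hence for all $s$ by continuity. We differentiate $K$ using the mass equation. The derivatives falling on $\chi$ produce $I_a$ and $I_m$, because $\eta(r/s)=1$ on the support of $\phi$. The other derivatives produce weights bounded by $Cr^{-1-\nu}\mathbf 1_{\{r\ge s/2\}}$. Thus
\[
\dot K=I_m-(1+\dot X)I_a+O(s^{-1/2}).
\]
Since $|\ddot X|\le|v|s^{-\nu-1}$ and $2\nu\ge\nu+1/2$, we deduce
\begin{equation}\label{step2}
\dot X(I_m-I_a)=\frac d{ds}(\dot XK)+O\big(|v|s^{-\nu-1/2}\big).
\end{equation}

Now write $I_a+I_m=\theta I_m+(2-\theta)I_a+(1-\theta)(I_m-I_a)$. Combining \eqref{step1} and \eqref{step2},
\begin{multline*}
\frac d{ds}\Big[2\V(s,X(s))+(1-\theta)\dot XK\Big]\\
\ge\int\phi\;\hat x\cdot G\hat x-\dot X\big(\theta I_m+(2-\theta)I_a\big)-C\big(s^{-1-\nu}+|v|s^{-\nu-1/2}\big).
\end{multline*}
By Definition~\ref{def}(ii), $\hat x\cdot G\hat x\ge(m\cdot\hat x)^2/\rho+\Pi(\rho)$. We apply Lemma~\ref{lem:young}(ii) pointwise, with $\xi=\dot X$ and $\mu=m\cdot\hat x$. Since $\int\phi\,dx=s^\nu(1+O(s^{-1/2}))$, the first two terms on the right are together at least
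\[
-\Big(\frac{\dot X^2}\kappa+C|\dot X|^3\Big)\int\phi\,dx\ge-\frac{v^2}{\kappa}s^{-\nu}-C|v|s^{-\nu-1/2}.
\]
We integrate over $[t_1,t]$. The lemma follows from $|\dot XK|\le C|v|$ and $\int_{t_1}^ts^{-\nu-1/2}ds\le C\Lambda(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Fix $t_1\ge t_*$ and apply Lemma~\ref{lem:HL} with $X_1=0$ and $v=\zeta\sqrt\tau/(\tau-\tau_1)$. As $t\to\infty$, we have $v\Lambda(t)\to0$ and $v^2(\tau-\tau_1)\to\zeta^2$, uniformly for bounded $\zeta$. Hence
\[
\liminf_{t\to\infty}\V(t,\zeta\sqrt\tau)\ge\V(t_1,0)-\frac{\zeta^2}{2\kappa}-Ct_1^{-\nu}.
\]
Letting $t_1\to\infty$ gives \eqref{lower}.

For \eqref{upper}, let $0<\zeta<\zeta_*<\zeta'$. For large $t_1$ choose
\[
X_1=\zeta\sqrt{\tau_1},\qquad v=\zeta/\sqrt{\tau_1},\qquad \tau=(\zeta'/\zeta)^2\tau_1 .
\]
Then $X_1+v(\tau-\tau_1)=\zeta'\sqrt\tau$ and $v^2(\tau-\tau_1)=\zeta'^2-\zeta^2$. By \eqref{vanish}, the left side in Lemma~\ref{lem:HL} is zero when $t_1$ is large. Therefore
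\[
\V(t_1,\zeta\sqrt{\tau_1})\le\frac{\zeta'^2-\zeta^2}{2\kappa}+o(1)\qquad\text{as }t_1\to\infty,
\]
and we let $\zeta'\downarrow\zeta_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $\zeta>0$ with $\zeta^2<(\gamma+1)A(\Omega)$, and choose a window with $\zeta^2<(\gamma+1)\V_\infty$. By \eqref{lower} there is $c>0$ such that, for all large $t$,
\begin{equation}\label{plateau}
\V(t,X)\ge c\qquad\text{for }0\le X\le\zeta\sqrt\tau .
\end{equation}
By \eqref{vanish}, $h(t,\Omega)\ge\zeta\sqrt\tau-L$. This proves \eqref{main}.

For \eqref{energy} we integrate \eqref{fixedX} over $0\le X\le\zeta\sqrt{\tau(t)}$ and $2L\le s\le t$. Since
\[
\int_0^\infty\phi(s+X,x)\,dX+\int_0^\infty(s+X)^{-1-\nu}dX\le Cs^{-\nu},
\]
we obtain
\[
\int_0^{\zeta\sqrt\tau}\big(\V(t,X)-\V(2L,X)\big)dX\le C\int_{2L}^t\E(s)\,s^{-\nu}ds .
\]
The function $\V(2L,\cdot)$ is continuous and vanishes for large $X$. So by \eqref{plateau} the left side is at least $c\zeta\sqrt\tau-C$, and \eqref{energy} follows.

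(ii) The function $W(t_0,\cdot,\cdot)$ is continuous, so there is a window in $\Omega$ for which
\[
J(t):=\iint W\,bY\,dq\,d\omega=\iint Y(\omega)\,\chi(x\cdot\omega-t)(a+m\cdot\omega)\,dx\,d\omega
\]
is positive at $t=t_0$. Testing the equations with $\chi(x\cdot\omega-t)$ and $\chi(x\cdot\omega-t)\,\omega$ gives
\[
J'(t)=\int Y(\omega)\Big(\int b(x\cdot\omega-t)\;\omega\cdot G\omega\Big)d\omega\ge0 .
\]
This is the monotonicity that underlies \cite{Sid85}. By \eqref{abel} and \eqref{VPsi}, for $t\ge t_0$,
\[
0<J(t_0)\le J(t)=2\int_{\R^{n-1}}\V(t,|y|^2/2)\,dy .
\]
By \eqref{vanish}, the integrand is supported in $|y|^2/2\le h(t,\Omega)+L$. Hence $h(t,\Omega)+L>0$, and there is $X\ge0$ with $\V(t,X)\ge c\,(h(t,\Omega)+L)^{-\nu}$, where $c>0$ does not depend on $t$. The pair $(b(\cdot-X),Y)$ is again a window. So \eqref{mono} yields, for $t\ge\max\{t_0,2L\}$,
\[
A(\Omega)\ge c\,(h(t,\Omega)+L)^{-\nu}-C_1E\,t^{-\nu}.
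\]
If $A(\Omega)\le0$, this forces $h(t,\Omega)+L\ge c't$ with $c'>0$. If $A(\Omega)>0$, we apply (i).

(iii) Since $V_0$ is continuous, there is a window in $\Omega$ with $\iint V_0\,bY\ge(1-\delta/2)A_0$. By Lemma~\ref{lem:mono},
\[
A(\Omega)\ge(1-\delta/2)\e A_0-C_1K\e^2,
\]
which gives the claim for small $\e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Write $U=(a,m)$ and let $\mathcal F$ be the flux in the entropy inequality. For $|U|\le1/2$ we have $\mathcal F=am+O(|U|^3)$ and $e=|U|^2/2+O(|U|^3)$. Hence $|\mathcal F|\le(1+C|U|)e$.

Suppose the conclusion fails. Then for every $\delta>0$ there is $t_1$ such that $\|U(t)\|_{L^\infty}\le\delta t^{-\nu}\tau^{-1/2}$ for $t\ge t_1$. Integrate the entropy inequality over the exterior of a ball which initially contains the support and expands with speed $1+C\delta t^{-\nu}\tau^{-1/2}$. The boundary term has a favorable sign, so $e$ vanishes outside this ball. Thus $h(t,\Omega)\le C_\delta+2C\delta\sqrt\tau$. Since $\delta$ is arbitrary, this contradicts Theorem~\ref{thm:main}(ii).
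\end{proof}

\section*{Appendices}
\appendix

\section{Proof of Lemma~\ref{lem:hess}}\label{appA}

Each second derivative of $\Psi$ has the form
\[
\mathcal I=\int_{\S^{n-1}}Z(\omega)\,k'(x\cdot\omega-t)\,d\omega,
\]
where $Z$ is $Y$, $-\omega_iY$ or $\omega_i\omega_jY$. We must show that $\mathcal I=r^{-\nu}Z(\hat x)b(q)+O(r^{-1-\nu}\chi(q))$, with $q=r-t$.

Write $\omega=(1-z)\hat x+\sqrt{z(2-z)}\,\omega'$, where $z\in[0,2]$ and $\omega'$ is a unit vector orthogonal to $\hat x$. Then $d\omega=(z(2-z))^{\nu-1}dz\,d\omega'$ and $x\cdot\omega-t=q-rz$. For $z\ge1$ we have $q-rz\le-t\le-2L$, where $k$ vanishes. Hence
\[
\mathcal I=\int_0^1k'(q-rz)\,z^{\nu-1}\mathcal Z(z)\,dz,\qquad \mathcal Z(z):=(2-z)^{\nu-1}\int_{\S^{n-2}}Z(\omega)\,d\omega'.
\]
The last integral is a smooth even function of the polar angle. So $\mathcal Z$ is bounded in $C^1([0,1])$, uniformly in $\hat x$.

In polar coordinates, \eqref{abel} reads
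\[
2^{\nu-1}|\S^{n-2}|\int_0^\infty k(q-s)\,s^{\nu-1}ds=\chi(q).
\]
Differentiating this in $q$, we see that the constant $\mathcal Z(0)=2^{\nu-1}|\S^{n-2}|Z(\hat x)$ contributes exactly $r^{-\nu}Z(\hat x)b(q)$ to $\mathcal I$. In the remainder we integrate by parts. The boundary terms vanish, and we get
\[
\frac1r\int_0^1k(q-rz)\,\p_z\big[z^{\nu-1}(\mathcal Z(z)-\mathcal Z(0))\big]dz .
\]
The derivative of the bracket is $O(z^{\nu-1})$, and $k\ge0$. So the remainder is bounded by
\[
\frac Cr\int_0^\infty k(q-rz)\,z^{\nu-1}dz=C'r^{-1-\nu}\chi(q).\tag*{\qed}
\]

\section{Proof of Lemma~\ref{lem:ci}}\label{appB}

We use the following oscillatory lemma, which extends a result of \cite{DS} to variable coefficients.

\begin{lem}[\cite{DFM}, Lemma 3.1]\label{lem:osc}
Let $Q\subset\R\times\R^n$ be bounded and open, with $n\in\{2,3\}$. Let $\rho>0$, $\bar e$, a vector field $\mu$ and a symmetric trace free matrix field $M$ be continuous on $\overline Q$, and assume
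\begin{equation}\label{strict}
\frac{\mu\otimes\mu}{\rho}-M<\frac{2\bar e}{n}I\qquad\text{in }Q.
\end{equation}
Then there are $(w_i,M_i)\in C_0^\infty(Q)$, with $M_i$ symmetric and trace free, such that
\[
\dv w_i=0,\qquad \p_tw_i+\dv M_i=0,
\]
the pairs $(\mu+w_i,M+M_i)$ satisfy \eqref{strict}, $w_i\rightharpoonup0$ in $L^2(Q)$, and
\[
\liminf_{i\to\infty}\int_Q\frac{|w_i|^2}{\rho}\ge c\int_Q\Big(\bar e-\frac{|\mu|^2}{2\rho}\Big)^2 .
\]
The constant $c>0$ does not depend on $(\mu,M)$.
\end{lem}

Let $Q$ be the part of $P$ between two consecutive times $t_1+i$ and $t_1+i+1$, and let $\bar e=\frac n2(g-\Pi(\rho))$. By \eqref{sub}, the pair $(\mu^0,M^0)=(\bar m,0)$ satisfies \eqref{strict}. We use the scalar product $\langle u,u'\rangle=\int_Qu\cdot u'/\rho$.

By Lemma~\ref{lem:osc} we can choose successive pairs $(\mu^l,M^l)$ satisfying \eqref{strict} such that
\[
|\langle\mu^{l+1}-\mu^l,\mu^{l'}\rangle|\le2^{-l}\quad(l'\le l),\qquad
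\|\mu^{l+1}-\mu^l\|^2\ge\frac c2\int_Q\Big(\bar e-\frac{|\mu^l|^2}{2\rho}\Big)^2 .
\]
By \eqref{strict}, both sequences are bounded in $L^\infty$. For $l>l'$ we have
\[
\|\mu^l\|^2-\|\mu^{l'}\|^2=\|\mu^l-\mu^{l'}\|^2+O(2^{-l'}).
\]
Hence the norms converge, and $\mu^l$ converges in $L^2$ to some $m$. The lower bound on the increments gives $|m|^2=2\rho\bar e$.

Let $M$ be a weak-$*$ limit point of $M^l$. Then $m\otimes m/\rho-M\le(2\bar e/n)I$. The two sides have the same trace, so they are equal:
\[
\frac{m\otimes m}{\rho}=(g-\Pi(\rho))I+M .
\]
The fields $w=m-\bar m$ and $M$, extended by zero, satisfy $\dv w=0$ and $\p_tw+\dv M=0$ in the whole space-time. We add up these fields over all the sets $Q$. The resulting $w$ has a weakly continuous representative in time, and the displayed identity holds a.e.\ for $t>t_1$.

Finally, $\p_t\rho+\dv m=\Delta\psi_t-\Delta\psi_t=0$. Since $\nabla p(\rho)=\nabla(a+\Pi(\rho))$,
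\[
\p_tm+\dv\Big(\frac{m\otimes m}{\rho}\Big)+\nabla p(\rho)=\nabla\big(-\psi_{tt}+g+\Delta\psi\big)=0.\tag*{\qed}
\]

\end{document}
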